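\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\YY}{\mathbb Y}
\newcommand{\JJ}{\mathbb J}
\newcommand{\NB}{\mathbb{NB}}
\newcommand{\UB}{\mathbb{UB}}
\newcommand{\Si}{\mathfrak S}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sh}{\mathsf h}
\newcommand{\sR}{\mathsf R}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
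\newcommand{\uw}{\underline w}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bEnd}{\overline{\operatorname{End}}}

\title{Nil-blob algebras of higher level: presentations in type $\tilde A_{l-1}$ Soergel calculus and for truncated generalized blob algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a nil-blob algebra of level $l$ by generators and relations. We prove that it is the endomorphism algebra of a singular Bott--Samelson bimodule of type $\tilde A_{l-1}$, and also an idempotent truncation of the generalized blob algebra. This extends the theorems of Lobos, Plaza and Ryom-Hansen from $l=2$ to every $l$ and every characteristic. We also prove that arbitrary reduced expressions admit no such presentation. Generators of unbounded width are needed for every $l\ge3$, and exponentially many generators are needed as the rank grows.
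\end{abstract}

\section{Introduction}

\subsection{Motivation}
The $p$-Kazhdan--Lusztig basis is governed by the endomorphism algebras of Bott--Samelson objects in Soergel calculus \cite{EW}. In affine type $A$ these algebras are also idempotent truncations of the generalized blob algebras of Martin and Woodcock \cite{MW}. This was conjectured by Libedinsky and Plaza \cite{LiPl} and proved by Bowman, Cox and Hazi \cite{BCH}. Both theories are defined by generators and relations, but their relations do not present the endomorphism algebra of a single object.

In type $\tilde A_1$ and characteristic different from $2$, Lobos, Plaza and Ryom-Hansen \cite{LPR} found such a presentation, the nil-blob algebra. They posed the problem of finding similar presentations in higher rank. Hern\'andez Caro and Ryom-Hansen \cite{HR} later lifted the $\tilde A_1$ isomorphism to a two-parameter blob algebra. In higher rank, Lobos \cite{Lo} presented the commutative Gelfand--Tsetlin subalgebras of certain truncations.

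Here we extend both main theorems of \cite{LPR} to all ranks. We then show that the strongest form of the problem, which asks for a short local presentation for every reduced expression, has a negative answer.

\subsection{Algebras}
Fix a field $\F$ and integers $l\ge2$ and $n\ge1$. We compare three algebras.

The first is the algebra of operators on $(\F[y]/(y^l))^{\otimes n}$ generated by the place permutations and by multiplication by $y$ in the first factor.

The second comes from Soergel calculus of type $\tilde A_{l-1}$ over $\sR=\F[\hbar,z_1,\dots,z_l]$. Let $B_n^0$ be the singular Bott--Samelson bimodule made of $n$ steps between consecutive maximal parabolic subgroups, see \eqref{BS}. Under geometric Satake it corresponds to the $n$th tensor power of the vector representation of $GL_l$. As in \cite{LPR}, we kill the left action of polynomials of positive degree, and so we take $\bEnd(B_n^0):=\F\otimes_\sR\End(B^0_n)$.

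The third is the truncation $e(\bi)\mathbb B_Ne(\bi)$ of a generalized blob algebra of level $l$ at a maximally singular weight. The residue sequence $\bi$ is the case $d=0$ of \eqref{sequence}.

We write $\sh_j$ for the complete symmetric polynomial of degree $j$.

\begin{theorem}\label{main1}
Each of these three algebras is presented by generators $\UU_0,\dots,\UU_{n-1}$ and relations
\begin{align}
\UU_i^2&=-2\UU_i && \text{if } i>0,\label{r1}\\
\UU_i\UU_j\UU_i-\UU_i&=\UU_j\UU_i\UU_j-\UU_j && \text{if } |i-j|=1\text{ and } i,j>0,\label{r2}\\
\UU_i\UU_j&=\UU_j\UU_i && \text{if } |i-j|>1,\label{r3}\\
\YY_1\YY_2&=\YY_2\YY_1,\label{r4}\\
\sh_{l+1-r}(\YY_1,\dots,\YY_r)\,\sA_r&=0 && \text{if } 1\le r\le\min(n,l+1).\label{r5}
\end{align}
Here $\YY_1=\UU_0$ and $\YY_{i+1}=(\UU_i+1)\YY_i(\UU_i+1)$. The elements $\UU_1+1,\dots,\UU_{r-1}+1$ satisfy the Coxeter relations of $\Si_r$, and $\sA_r$ is the corresponding antisymmetrizer.
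\end{theorem}

We call this algebra the \emph{nil-blob algebra of level $l$} and denote it by $\NB_{n,l}$. Its dimension is $\sum_\mu\binom n\mu^2$, where $\mu$ runs over the compositions of $n$ with $l$ non-negative parts and $\binom n\mu$ is the multinomial coefficient. For $l=2$ the three relations \eqref{r5} are $\UU_0^2=0$, $\UU_1\UU_0\UU_1=0$ and $\UU_1\UU_2\UU_1=\UU_1$, and we recover \cite[Theorem 1.1]{LPR}.

There is also a regular version. In higher rank it is the last member of a family indexed by $0\le d\le l-1$. For $d=l-1$ the bimodule $B_n^d$ is an $(\sR,\sR)$-bimodule and the weight of \eqref{sequence} is regular.

\begin{theorem}\label{main2}
For each $d$, the algebra $\bEnd(B_n^d)$ and the truncation $e(\bi)\mathbb B_Ne(\bi)$ given by \eqref{sequence} are presented by the generators and relations of Theorem \ref{main1}, together with central generators $\JJ_1,\dots,\JJ_d$ and the relations
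\[
\sh_{l+1-r}(\JJ_1,\dots,\JJ_r)=0\qquad(1\le r\le d).
\]
\end{theorem}

We denote this algebra by $\NB^d_{n,l}$. The case $l=2$, $d=1$ is \cite[Theorem 1.2]{LPR}. Both theorems are specializations of a result over $\Z[q^{\pm1}]$, in which the left polynomials are kept and the realization is $q$-deformed (Theorem \ref{soergel}).

For $l=2$ the bimodules $B_n^1$ are the ordinary Bott--Samelson bimodules of the alternating expressions. For $l\ge3$, Theorems \ref{main1} and \ref{main2} do not cover the ordinary Bott--Samelson bimodules $B_{\uw}$. The next theorem shows that the presentation of \cite{LPR}, with its linearly many generators of width at most three, has no analogue for them. The simple reflections $s_k$ are indexed modulo $l$.

\begin{theorem}\label{main3}
Let $m\ge1$.
\begin{description}
\item[a)] Let $l\ge3$ and $n=m(l-1)+2$, and consider the reduced expression $\uw=s_0s_1\cdots s_{n-1}$. Then $\bEnd(B_{\uw})$ is not generated by the endomorphisms of the first $n-1$ tensor factors together with those of the last $n-1$ tensor factors.
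\item[b)] Let $l\ge6m+2$. There is an element $w$ of length $12m$ such that, for every reduced expression $\uw$ of $w$, any generating set of $\bEnd(B_{\uw})$ has at least $2^m$ elements.
\end{description}
\end{theorem}

Since $\dim\bEnd(B_{\uw})\le4^{\ell(w)}$, part b) is optimal up to the base of the exponential. The theorem does not rule out presentations by long-range generators in a fixed rank.

Several earlier results are close to the positive ones above. For $\F=\mathbb C$, the agreement of the first two algebras is implicit in Ginzburg's description of $\operatorname{Ext}$ groups on the affine Grassmannian \cite{Gi}, combined with Vust's double centralizer theorem, see \cite[Section 2]{BK1}. An equivariant form of Ginzburg's description is in \cite{BF}. These results give generators, but as far as we know the relations have not been determined before. The $q$-deformed realization is due to Elias \cite{El}. Elias and Thomas \cite{ET} describe the morphisms of degree zero between all maximally singular Bott--Samelson bimodules, in characteristic zero and for generic $q$.

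\subsection{Structure of the paper}
In Section 2 we deform $\NB_{n,l}$, construct a basis, and characterize the deformed algebra as a ring of operators on functions on words. This one characterization replaces the diagram calculations of \cite{LPR}. We apply it to Soergel bimodules in Section 3 and to generalized blob algebras in Section 4. In Section 5 we prove Theorem \ref{main3}.

\section{The nil-blob algebra of level $l$}

\subsection{A universal deformation}
Put $\A=\Z[q^{\pm1}]$, $R=\A[\hbar,z_1,\dots,z_l]$ and $\Lambda=R^{\Si_l}$. Put $f(u)=\prod_j(u-z_j)$, and let $\sigma$ be the invertible affine function $\sigma(x)=qx+\hbar$. In this section $\hbar$, the $z_j$ and the $X_k$ below have degree one, which is half their degree in Soergel calculus.

For a polynomial $g(u)=\sum_jg_ju^j$ we use the divided differences
\[
g[x_1,\dots,x_r]=\sum_jg_j\,\sh_{j-r+1}(x_1,\dots,x_r).
\]
They are symmetric, and over a domain they vanish when the $x_i$ are distinct roots of $g$. If $g$ is monic of degree $l$, then $g[x_1,\dots,x_r]$ is monic of degree $l+1-r$ in $x_r$.

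Let $\HH$ be the $\A[\hbar]$-algebra generated by $T_1,\dots,T_{n-1}$ and $X_1$, subject to the braid relations of $\Si_n$ and to
\[
(T_i-q)(T_i+1)=0,\qquad X_1T_i=T_iX_1\ \ (i>1),\qquad X_1X_2=X_2X_1,
\]
where $X_{i+1}:=q^{-1}(T_iX_iT_i+\hbar T_i)$. This is the affine Hecke algebra in the form of \cite{HM}, which includes the degenerate case. It is graded, with $\deg T_i=0$, and it has an anti-automorphism $*$ fixing all $T_i$ and $X_i$.

Put $U_i=T_i-q$. Let $\tau_i$ be the transposition $(i,i+1)$, and let $\partial_ig=(g-\tau_ig)/(X_i-X_{i+1})$. The usual induction for Jucys--Murphy elements shows that the $X_i$ commute and that, for every polynomial $g$ in them,
\begin{equation}\label{bern}
U_i\,g=(\tau_ig)\,U_i+(X_{i+1}-\sigma X_i)\,\partial_i(g).
\end{equation}
So $\HH$ is spanned by the products of a monomial in the $X_i$ with some $T_w$, $w\in\Si_n$. It acts on $\A[\hbar][X]=\A[\hbar][X_1,\dots,X_n]$, with $U_i$ acting as $(X_{i+1}-\sigma X_i)\partial_i$. For $\hbar=0$ this is the Demazure--Lusztig representation, and the general case follows on shifting the $X_i$ by $\hbar/(q-1)$.

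Let $w_0$ be the longest element of $\Si_r$, and put $\sA_r=\sum_{w\in\Si_r}(-q)^{\ell(w_0)-\ell(w)}T_w$. Then $\sA_r^*=\sA_r$, $\sA_r\in\sA_{r-1}\HH$, and $\sA_r\in U_i\HH\cap\HH U_i$ for $i<r$. On polynomials we have
\begin{equation}\label{anti}
\sA_r=\prod_{a<b\le r}(X_b-\sigma X_a)\cdot\partial_{w_0}.
\end{equation}
Indeed, both sides are combinations of permutations with rational coefficients, and both change sign when composed on the right with $\tau_i$, $i<r$. In both, $w_0$ has coefficient $\prod_{a<b}(\sigma X_a-X_b)/(X_a-X_b)$.

\begin{definition}
The algebra $\UB=\UB_n$ is the quotient of $\Lambda\otimes_{\A[\hbar]}\HH$ by the relations
\begin{equation}\label{defrel}
f[X_1,\dots,X_r]\,\sA_r=0\qquad(1\le r\le\min(n,l+1)).
\end{equation}
\end{definition}

A subscript $\K$ denotes base change to a commutative $\Lambda$-algebra $\K$. Setting $q=1$, $\hbar=0$ and $f=u^l$ in $\F$ gives $\UB_\F=\NB_{n,l}$, with $\UU_0=X_1$ and $\UU_i=U_i$.

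\subsection{Functions on words}
Put $f_0=f$ and $f_k(u)=(u-\sigma X_k)\,f_{k-1}[u,X_k]$. These polynomials are monic of degree $l$. Hence
\[
\Gamma=\Gamma_n:=\Lambda[X]\big/\big(f_0(X_1),\,f_1(X_2),\dots,f_{n-1}(X_n)\big)
\]
is free of rank $l^n$ over $\Lambda$.

A \emph{word} is an element $\bc\in\{1,\dots,l\}^n$. Its \emph{content} $\mu$ records the number of occurrences of each letter, and $\mu^+$ is the partition obtained by sorting $\mu$. We evaluate polynomials at words by
\[
X_k(\bc)=\sigma^m(z_{c_k}),\qquad m=\#\{i<k:c_i=c_k\}.
\]
By induction, $f_k$ evaluates to $\prod_j(u-\sigma^{\mu_j}z_j)$, where $\mu$ is the content of $(c_1,\dots,c_k)$. So evaluation factors through $\Gamma$.

Call an $R$-algebra \emph{separated} if it is a domain in which $\sigma^az_i\ne\sigma^bz_j$ for all $i\ne j$ and $a,b\ge0$. Examples are $R$ itself, and $\F(z_1,\dots,z_l)$ with $\hbar=0$ and any $q\in\F^\times$. Over a separated field $Q$, distinct words give distinct points. Thus $\Gamma_Q$ is the ring of all $Q$-valued functions on words. We write $\Gamma_Q=\bigoplus_\mu M_\mu$, where $M_\mu$ consists of the functions supported on words of content $\mu$.

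For a polynomial $\phi$ we have $(U_i\phi)(\bc)=0$ if $c_i=c_{i+1}$, and otherwise
\begin{equation}\label{point}
(U_i\phi)(\bc)=\frac{X_{i+1}-\sigma X_i}{X_i-X_{i+1}}(\bc)\,\big(\phi(\bc)-\phi(\tau_i\bc)\big).
\end{equation}
Taking $Q=\operatorname{Frac}R$, we see that the action of $\HH$ descends to $\Gamma$. It preserves each $M_\mu$.

The product in \eqref{anti} vanishes at $\bc$ unless $c_1,\dots,c_r$ are distinct. If they are distinct, then $X_1(\bc),\dots,X_r(\bc)$ are distinct roots of $f$. So \eqref{defrel} holds on $\Gamma$, and $\Gamma$ is a $\UB$-module.

Finally, consider the nondegenerate form
\[
\langle\phi,\psi\rangle=\sum_{\bc}\phi(\bc)\psi(\bc)\prod_{a<b,\ c_a\ne c_b}\frac{X_a-X_b}{X_b-\sigma X_a}(\bc).
\]
The factor with $(a,b)=(i,i+1)$ cancels the fraction in \eqref{point}, and the product of the other factors is unchanged by $\bc\mapsto\tau_i\bc$. Hence $\langle x\phi,\psi\rangle=\langle\phi,x^*\psi\rangle$ for all $x\in\HH$.

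\subsection{Leaves}
Let $\lambda$ be a partition of $n$ with conjugate $\nu$, and let $m_k=\nu_k-\nu_{k+1}$ be the number of its parts equal to $k$. Cut the places $1,\dots,n$ into consecutive \emph{blocks} of sizes $\nu_1,\nu_2,\dots$, and let $p_k$ be the last place of block $k$. Let $\sA_\lambda$ be the product of the antisymmetrizers of the blocks. By \eqref{anti} it acts as $v_\lambda\partial_\lambda$. Here $v_\lambda$ is the product of the $X_b-\sigma X_a$ over all $a<b$ in a common block, and $\partial_\lambda$ is the Demazure operator of the longest element of $\Si_\nu$. The operator $\partial_\lambda$ maps $\Lambda[X]$ onto $P_\lambda:=\Lambda[X]^{\Si_\nu}$ and lowers degrees by $N_\lambda=\sum_k\binom{\nu_k}2$.

If $m_k>0$, let $\lambda^{-k}$ be obtained from $\lambda$ by lowering one part $k$ to $k-1$. In the spirit of Libedinsky's light leaves, define indexed families $\LL(\lambda)$ in $\HH$ by $\LL(\emptyset)=\{1\}$ and
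\begin{equation}\label{leaves}
\LL(\lambda)=\big\{E'\,T_{n-1}T_{n-2}\cdots T_{p_k}X_{p_k}^{\,a}\ :\ k\ge1,\ 0\le a<m_k,\ E'\in\LL(\lambda^{-k})\big\}.
\end{equation}

Suppose now that $\lambda$ has at most $l$ parts, and let $Q$ be a separated field. Call a word \emph{admissible} if no letter is repeated within a block. These are exactly the words at which $v_\lambda$ is nonzero. In such a word, any $j$ letters fill at most $\sum_k\min(j,\nu_k)=\lambda_1+\dots+\lambda_j$ places. Hence
\begin{equation}\label{dom}
\sA_\lambda M_\mu=0\quad\text{unless }\mu^+\trianglelefteq\lambda .
\end{equation}

A word of content $\lambda$ is admissible exactly when block $k$ is a permutation of $1,\dots,\nu_k$ for each $k$. So an element $g\in P_\lambda$ takes the same value $\pi_\lambda(g)$ at all these words. This value lies in the ring $R^\lambda$ of invariants of the stabilizer of $\lambda$ in $\Si_l$. It follows that on $M_\lambda$ we have
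\begin{equation}\label{rankone}
g\,\sA_\lambda\,\phi=\pi_\lambda(g)\,\xi_\lambda(\phi)\,v_\lambda ,
\end{equation}
where $\xi_\lambda$ is the nonzero functional given on polynomials by $\xi_\lambda(\phi)=\pi_\lambda(\partial_\lambda\phi)$.

\begin{lemma}\label{vectors}
The vectors $Ev_\lambda$, for $E\in\LL(\lambda)$, restrict to a basis of $M_\lambda$. The functionals $\xi_\lambda\circ F^*$, for $F\in\LL(\lambda)$, form a basis of its dual.
\end{lemma}

\begin{proof}
We use induction on $n$. Permuting the $z_j$ shows that the first claim for $\lambda$ implies the same claim with $M_\mu$ in place of $M_\lambda$, whenever $\mu^+=\lambda$. Decompose $M_\lambda=\bigoplus_jM_{\lambda-\epsilon_j}$ according to the last letter $j$. The elements $E'$ in \eqref{leaves} preserve this decomposition.

Fix $k$ and $a$, put $p=p_k$, and let $\psi=T_{n-1}\cdots T_pX_p^av_\lambda$. Let $\bc$ be a word of content $\lambda$ ending in $j$. By \eqref{point}, $\psi(\bc)$ is a combination of values of $X_p^av_\lambda$ at words obtained from $\bc$ by applying some of $\tau_{n-1},\dots,\tau_p$, in this order. In such a word the last letter of $\bc$ has moved to a place $\ge p$. It reaches $p$ only if all the transpositions are applied, and we call the resulting word $\bc'$.

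If $\lambda_j<k$, then no admissible word has $j$ in a place $\ge p$, so $\psi(\bc)=0$. If $\lambda_j=k$, then no admissible word has $j$ in a place $>p$, so only $\bc'$ can contribute. The word $\bc'$ is admissible exactly when $(c_1,\dots,c_{n-1})$ is admissible for $\lambda^{-k}$. In that case, with $x_j=\sigma^{k-1}z_j$,
\[
\psi(\bc)=x_j^a\;v_{\lambda^{-k}}(\bc)\prod_{i=p_{k-1}+1}^{p-1}\big(x_j-\sigma X_i(\bc)\big)\prod_{i=p}^{n-1}\frac{\sigma X_i(\bc)-x_j}{X_i(\bc)-x_j}.
\]
The two products are nonzero. They do not depend on $\bc$, because the set of values $X_i(\bc)$ in each block does not. So the $j$-component of $E'\psi$ is zero for $\lambda_j<k$, and it is $\gamma_jx_j^aE'v_{\lambda^{-k}}$ for $\lambda_j=k$, with $\gamma_j\ne0$ independent of $a$ and $E'$.

By induction, the $E'v_{\lambda^{-k}}$ form a basis of $M_{\lambda-\epsilon_j}$ when $\lambda_j=k$. In these bases our vectors have a matrix that is block triangular in $k$. Its $k$th diagonal block is the tensor product of an identity matrix with the invertible $m_k\times m_k$ matrix $(\gamma_jx_j^a)$. This proves the first claim.

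Since $\sA_\lambda$ is self-adjoint, \eqref{rankone} shows that $\xi_\lambda$ is a nonzero multiple of $\langle v_\lambda,-\rangle$. So $\xi_\lambda\circ F^*$ is the same multiple of $\langle Fv_\lambda,-\rangle$, and the second claim follows.
\end{proof}

Fix a total order $<$ on partitions of $n$ that refines dominance. Combining the lemma with \eqref{dom} and \eqref{rankone} gives the following.

\begin{corollary}\label{triangular}
Let $x=\sum_{\mu\le\lambda}\sum_{E,F\in\LL(\mu)}E\,g^\mu_{EF}\,\sA_\mu F^*$ with $g^\mu_{EF}\in P_\mu$. Then $x$ kills $M_\mu$ for every partition $\mu>\lambda$. It kills $M_\lambda$ if and only if all $\pi_\lambda(g^\lambda_{EF})$ vanish in $Q$.
\end{corollary}

The next identity is a form of the multilinear part of the Hall--Littlewood Cauchy identity \cite[III.4]{Ma}. We include a direct proof.

\begin{lemma}\label{count}
Let $G_\lambda=\sum_{E\in\LL(\lambda)}t^{\deg E}$ and $\beta_\lambda=\prod_{k\ge1}\prod_{i=1}^{m_k}(1-t^i)$. Then $\sum_\lambda G_\lambda^2/\beta_\lambda=n!/(1-t)^n$, where the sum is over all partitions of $n$.
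\end{lemma}

\begin{proof}
Write $\{m\}=(1-t^m)/(1-t)$, and set $m_0=\infty$ and $t^\infty=0$. Let $\lambda^{+k}$ be obtained from $\lambda$ by raising a part $k-1$ to $k$. Consider the $\mathbb Q(t)$-space with the partitions as an orthogonal basis, normalized by $(\lambda,\lambda)=1/\beta_\lambda$. Define
\[
\mathcal U\lambda=\sum_{k:\,m_{k-1}>0}\{m_k+1\}\,\lambda^{+k},\qquad
\mathcal U'\lambda=\sum_{k:\,m_k>0}\{m_{k-1}+1\}\,\lambda^{-k},
\]
with $k\ge1$ in both sums. By \eqref{leaves}, $\mathcal U^n\emptyset=\sum G_\lambda\lambda$. The operators are adjoint, because $\beta_{\lambda^{+k}}\{m_{k-1}\}=\beta_\lambda\{m_k+1\}$.

The $j$th summand of $\mathcal U$ commutes with the $k$th summand of $\mathcal U'$ when $j\ne k$. So $\mathcal U'\mathcal U-\mathcal U\mathcal U'$ multiplies $\lambda$ by
\[
\sum_{k\ge1}\big(\{m_k+1\}\{m_{k-1}\}-\{m_{k-1}+1\}\{m_k\}\big)=\sum_{k\ge1}\frac{t^{m_k}-t^{m_{k-1}}}{1-t}=\frac1{1-t}.
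\]
Since $\mathcal U'\emptyset=0$, we get $(\mathcal U^n\emptyset,\mathcal U^n\emptyset)=n!/(1-t)^n$.
\end{proof}

\subsection{A basis}
Let $\lambda$ have $r$ nonzero parts. Let $Z_\lambda$ be the ring of polynomials in $z_1,\dots,z_r$ over $\A[\hbar]$ that are symmetric in each set $\{z_j:\lambda_j=k\}$. Then $\pi_\lambda$ maps $\A[\hbar][X]^{\Si_\nu}$ onto $Z_\lambda$. Indeed, block $k$ yields all symmetric polynomials in $z_1,\dots,z_{\nu_k}$, and dividing $\prod_{j\le\nu_k}(1+z_ju)$ by $\prod_{j\le\nu_{k+1}}(1+z_ju)$ yields the generators of $Z_\lambda$.

For $r\le l$ we use two standard facts about the cohomology of partial flag varieties. First, $R^\lambda$ has a homogeneous $\Lambda$-basis contained in $Z_\lambda$, formed by $|\Si_l\lambda|$ Schubert polynomials. Second, the quotient of $R^\lambda$ by the elementary symmetric polynomials in $z_1,\dots,z_l$ is
\begin{equation}\label{borel}
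Z_\lambda\big/\big(\sh_j(z_1,\dots,z_r):j>l-r\big).
\end{equation}
Choose a set $\mathcal S(\lambda)$ of homogeneous lifts of this basis to $\A[\hbar][X]^{\Si_\nu}$.

\begin{theorem}\label{basis}
The elements $C^\lambda_{E,b,F}=E\,b\,\sA_\lambda F^*$ form a $\Lambda$-basis of $\UB$. Here $\lambda$ runs over the partitions of $n$ with at most $l$ parts, $E,F\in\LL(\lambda)$ and $b\in\mathcal S(\lambda)$. In particular $\UB$ has rank $\sum_\mu\binom n\mu^2$, and it acts faithfully on $\Gamma$.
\end{theorem}

\begin{proof}
By Corollary \ref{triangular}, these elements act on $\Gamma$ by linearly independent operators. It remains to prove that they span.

The homogeneous components of $\UB$ are finitely generated over $\A$. So, by Nakayama's lemma, we may set $\hbar=0$ and $f=u^l$, and replace $\A$ by a field $\F$ with $q\in\F^\times$. We keep the notation $\HH$ and $Z_\lambda$ after this specialization. Let $I\subset\HH$ be the ideal generated by \eqref{defrel}.

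We first find a basis of $\HH$. For every partition $\lambda$ of $n$, with any number of parts, choose homogeneous $b\in\F[X]^{\Si_\nu}$ whose images form a basis of $Z_\lambda$. Apply Corollary \ref{triangular} with $l$ replaced by $l'=\max(l,n)$ and $Q=\F(z_1,\dots,z_{l'})$. It shows that the elements $Eb\sA_\lambda F^*$ are linearly independent. The Hilbert series of $Z_\lambda$ is $1/\beta_\lambda$, so by Lemma \ref{count} these elements span a subspace with Hilbert series $n!/(1-t)^n$. This is also a coefficientwise upper bound for the Hilbert series of $\HH$. Hence they form a basis of $\HH$, for every choice of the $b$.

Next, $\sh_j(X_1,\dots,X_r)\sA_r\in I$ whenever $j\ge0$ and $j>l-r$. For $r>l$ this holds because $\sA_{l+1}\in I$. For $r\le l$ it follows by induction from \eqref{defrel}, from $\sA_r\in\sA_{r-1}\HH$, and from
\[
\sh_{j+1}(X_1,\dots,X_r)=X_r\,\sh_j(X_1,\dots,X_r)+\sh_{j+1}(X_1,\dots,X_{r-1}).
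\]

The first block of $\lambda$ has size $r$, the number of parts. So $\sA_\lambda\in I$ if $r>l$. If $r\le l$, then by \eqref{borel} we may choose the $b$ to consist of $\mathcal S(\lambda)$ and of elements in the ideal of $\F[X]^{\Si_\nu}$ generated by the $\sh_j(X_1,\dots,X_r)$, $j>l-r$. For the latter we have $b\sA_\lambda\in I$. Thus every basis element of $\HH$ is either one of the $C^\lambda_{E,b,F}$ or lies in $I$.
\end{proof}

The filtration by $\lambda$ is modelled on the cell filtration of the affine Hecke algebra, compare \cite{KX}.

\subsection{The algebra as a ring of operators}
The action on $\Gamma$ stays faithful under every specialization. To prove this we need one more lemma. The polynomials in its proof are a variant of the Garsia--Procesi basis \cite{GP}.

\begin{lemma}\label{generate}
The vectors $\big(\xi_\lambda(F^*\phi)\big)_{F\in\LL(\lambda)}$, for $\phi\in\Gamma$, generate the $R^\lambda$-module $\bigoplus_{F\in\LL(\lambda)}R^\lambda$.
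\end{lemma}

\begin{proof}
Since $R$ is free over $R^\lambda$, we may extend scalars to $R$ and allow $\phi\in R[X]$. We define polynomials $\phi_E$, for $E\in\LL(\lambda)$, by recursion, starting from $1$ for $n=0$. For $E$ given by $(k,a,E')$ in \eqref{leaves}, put $j=\nu_k-a$ and
\[
\phi_E=\phi_{E'}\prod_{i<j}\big(X_n-\sigma^{\lambda_i-1}z_i\big).
\]
Here the $z$'s in $\phi_{E'}$ are permuted so as to suit the rearrangement $\lambda-\epsilon_j$ of $\lambda^{-k}$.

The displayed product vanishes on the words of content $\lambda$ ending in a letter $i<j$. It is a nonzero constant on those ending in $j$. By induction, the $\phi_E$ restrict to a basis of $M_\lambda$ over every separated field. Moreover $N_\lambda-N_{\lambda^{-k}}=\nu_k-1=a+(j-1)$, so $\deg\phi_E=N_\lambda-\deg E$.

The entry $\xi_\lambda(F^*\phi_E)$ is therefore homogeneous of degree $\deg F-\deg E$. So the determinant of this square matrix has degree zero, and it lies in $\A$. For any residue field $\F$ of $\A$, Lemma \ref{vectors} applied to $\F(z_1,\dots,z_l)$ shows that the determinant is nonzero in $\F$. Hence it is a unit.
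\end{proof}

The coefficients of $f_n$ act by scalars on each $M_\mu$. By Theorem \ref{basis} they are central in $\UB$. For $0\le d<l$, define $\UB^d$ and $\Gamma^d$ by adjoining central variables $J_1,\dots,J_d$ to $\UB$ and $\Gamma$, subject to
\[
f_n[J_1,\dots,J_r]=0\qquad(1\le r\le d).
\]
These rings are free over $\UB$ and $\Gamma$ respectively, on the monomials $\prod_rJ_r^{a_r}$ with $a_r\le l-r$.

Over a separated field $Q$, the ring $\Gamma^d_Q$ consists of all functions on pairs $(\bc,\bj)$, where $\bc$ is a word and $\bj=(j_1,\dots,j_d)$ is a sequence of distinct letters. If $\bc$ has content $\mu$, then $J_r$ takes the value $\sigma^{\mu_{j_r}}(z_{j_r})$. We call $(\mu,\bj)$ the \emph{type} of the pair. An operator \emph{preserves types} if, for each type, it preserves the space of functions supported on the pairs of that type.

\begin{theorem}\label{key}
\begin{description}
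\item[a)] For every commutative $\Lambda$-algebra $\K$, the algebra $\UB^d_\K$ acts faithfully on $\Gamma^d_\K$.
\item[b)] For every separated $R$-algebra $\OO$, the algebra $\UB^d_\OO$ is the algebra of all $\OO$-linear endomorphisms of $\Gamma^d_\OO$ that preserve types over $\operatorname{Frac}\OO$.
\end{description}
\end{theorem}

\begin{proof}
For a), apply an element of $\UB^d_\K$ to $\Gamma_\K\cdot1$ and expand in the monomials in the $J_r$. This reduces us to $d=0$.

Let $\UB_{\le\lambda}$ be the span of the $C^\mu_{E,b,F}$ with $\mu\le\lambda$. By Corollary \ref{triangular} for $Q=\operatorname{Frac}R$, it is the annihilator of the $M_\mu$ for the partitions $\mu>\lambda$. So it is an ideal. Put $\Gamma_{\le\lambda}=\UB_{\le\lambda}\Gamma$, and define $\UB_{<\lambda}$ and $\Gamma_{<\lambda}$ in the same way. For $\phi\in\Gamma$ we have
\begin{equation}\label{action}
C^\lambda_{E,b,F}\,\phi=E(g\,v_\lambda),\qquad\text{where } g=b\,\partial_\lambda(F^*\phi)\in P_\lambda .
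\end{equation}

For any $g\in P_\lambda$, write $\pi_\lambda(g)=\sum_bc_b\,\pi_\lambda(b)$ with $b\in\mathcal S(\lambda)$ and $c_b\in\Lambda$. Then $(g-\sum c_bb)\sA_\lambda\in\UB_{<\lambda}$. Applying this element to a polynomial $\phi$ with $\partial_\lambda\phi=1$ gives
\[
g\,v_\lambda\equiv\sum_bc_b\,b\,v_\lambda\pmod{\Gamma_{<\lambda}}.
\]
So $\Gamma_{\le\lambda}/\Gamma_{<\lambda}$ is spanned by the $E(bv_\lambda)$. The total number of these elements, over all $\lambda$, is $\sum_\lambda|\Si_l\lambda|\binom n\lambda=l^n$. They therefore form a basis of $\Gamma$. Hence the filtration of $\Gamma$ splits over $\Lambda$, and
\[
\Gamma_{\le\lambda}/\Gamma_{<\lambda}\cong\bigoplus_{E\in\LL(\lambda)}R^\lambda,
\]
where $E(gv_\lambda)$ corresponds to $\pi_\lambda(g)$ in coordinate $E$.

Now suppose that $0\ne x=\sum a^\mu_{E,b,F}C^\mu_{E,b,F}\in\UB_\K$ acts as zero, and let $\lambda$ be the largest shape that occurs. Put $x_{EF}=\sum_ba^\lambda_{E,b,F}\otimes\pi_\lambda(b)\in\K\otimes_\Lambda R^\lambda$. By \eqref{action}, for $\phi\in\Gamma$ the $E$-coordinate of $x\phi$ in $\K\otimes(\Gamma_{\le\lambda}/\Gamma_{<\lambda})$ is $\sum_Fx_{EF}\,\xi_\lambda(F^*\phi)$. This vanishes for all $\phi$, so every $x_{EF}$ is zero by Lemma \ref{generate}. Then every $a^\lambda_{E,b,F}$ is zero, a contradiction.

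For b), let $Q=\operatorname{Frac}\OO$. The algebra $\UB^d_Q$ acts faithfully and preserves types. Its dimension $\frac{l!}{(l-d)!}\sum_\mu\binom n\mu^2$ is that of the algebra of all type-preserving endomorphisms of $\Gamma^d_Q$, so the two algebras coincide. Hence, if $\psi\in\End_\OO(\Gamma^d_\OO)$ preserves types, then $a\psi\in\UB^d_\OO$ for some $a\ne0$ in $\OO$. The element $a\psi$ acts as zero on $\Gamma^d_{\OO/(a)}$. By a) it lies in $a\,\UB^d_\OO$, and so $\psi\in\UB^d_\OO$.
\end{proof}

\begin{corollary}\label{nil}
Let $c\in\F$, and specialize $q=1$, $\hbar=0$ and $f=(u-c)^l$. Then $\UB^d_\F\cong\NB^d_{n,l}$, with $\UU_0=X_1-c$, $\UU_i=U_i$ and $\JJ_r=J_r-c$. Moreover, $\NB_{n,l}$ is the first algebra of Theorem \ref{main1}.
\end{corollary}

\begin{proof}
Here $\sigma$ is the identity, so $f_k=f_{k-1}-f_{k-1}(X_k)$. Thus $f_k=f$ in $\Gamma_\F$, and by faithfulness also in $\UB_\F$. Since $f[x_1,\dots,x_r]=\sh_{l+1-r}(x_1-c,\dots,x_r-c)$, the two presentations agree. For $c=0$ we have $\Gamma_\F=(\F[y]/(y^l))^{\otimes n}$, with $T_i$ acting as $\tau_i$. So the last claim is Theorem \ref{key}a).
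\end{proof}

\begin{remark}
For $l=2$, the algebra $\NB_{n,2}$ is the nil-blob algebra of \cite{LPR}. Indeed, $(\YY_1+\YY_2)\sA_2=-\UU_1\UU_0\UU_1$ and $\sA_3=\UU_1\UU_2\UU_1-\UU_1$. The remaining Temperley--Lieb relations follow from $\sA_3=0$ by conjugating with $\Si_n$. Conversely, the relations of \cite{LPR} give $\YY_1\YY_2=\UU_0\UU_1\UU_0=\YY_2\YY_1$.
\end{remark}

\section{Soergel calculus for $\tilde A_{l-1}$}

Let $\Bbbk$ be a domain, let $q\in\Bbbk^\times$, and put $\sR=\Bbbk[\hbar,z_1,\dots,z_l]$. Define $z_j$ for all $j\in\Z$ by $z_{j+l}=\sigma(z_j)$. We view the affine Weyl group $W$ as a group of permutations of $\Z$, in which $s_k$ exchanges $j$ and $j+1$ for all $j\equiv k\pmod l$. It acts on $\sR$ by $x(z_j)=z_{x(j)}$, fixing $\hbar$. For $q=1$ this is the standard realization attached to $GL_l$. For general $q$, setting $\hbar=0$ gives a form of the deformation in \cite{El}.

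Let $W^{k,d}=\langle s_{k+d+1},\dots,s_{k+l-1}\rangle$, and let $\sR^{k,d}$ be its ring of invariants. This ring consists of the polynomials in $\hbar,z_{k+1},\dots,z_{k+l}$ that are symmetric in the last $l-d$ variables. The subgroup $W^{k,0}$ is maximal parabolic, $W^{k,1}=W^{k,0}\cap W^{k+1,0}$, and $\sR^{k,l-1}=\sR$. Define the singular Bott--Samelson bimodule
\begin{equation}\label{BS}
B_n^d=\sR\otimes_{\sR^{0,0}}\sR^{0,1}\otimes_{\sR^{1,0}}\sR^{1,1}\otimes_{\sR^{2,0}}\cdots\otimes_{\sR^{n-1,0}}\sR^{n-1,1}\otimes_{\sR^{n,0}}\sR^{n,d}.
\end{equation}
It is an $(\sR,\sR^{n,d})$-bimodule. For $l=2$ and $d=1$ it is $B_{s_1}B_{s_2}\cdots B_{s_{n+1}}$, up to a grading shift.

Let $Q=\operatorname{Frac}\sR$. The bimodule $Q\otimes_\sR B_n^d$ is a direct sum of standard bimodules, labelled by cosets in $W/W^{n,d}$. Following Abe \cite{Ab1,Ab2}, a \emph{morphism} is a bimodule map that respects the resulting decomposition by cosets. If $W$ acts faithfully, for instance if $q=1$ and $\Bbbk$ has characteristic zero, then every bimodule map is a morphism. For ordinary Bott--Samelson bimodules over a field with $q=1$, these are the morphisms of the diagrammatic category \cite{Ab1}. We write $\End$ for morphisms of all degrees.

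\begin{theorem}\label{soergel}
For every $\Bbbk$ and $q$, and all $0\le d<l$, there is an isomorphism of graded $\sR$-algebras $\End(B_n^d)\cong\sR\otimes_\Lambda\UB^d_n$. In particular, for $\Bbbk=\F$ and $q=1$ we have $\bEnd(B_n^d)\cong\NB^d_{n,l}$.
\end{theorem}

\begin{proof}
Put $\Phi_k(u)=\prod_{j=1}^l(u-z_{k+j})$. Its coefficients generate $\sR^{k,0}$ over $\Bbbk[\hbar]$. The ring $\sR^{k,d}$ is obtained from $\sR^{k,0}$ by adjoining $z_{k+1},\dots,z_{k+d}$, subject to $\Phi_k[z_{k+1},\dots,z_{k+r}]=0$ for $r\le d$. Moreover $\Phi_{k+1}(u)=(u-\sigma z_{k+1})\,\Phi_k[u,z_{k+1}]$.

Hence $B_n^d\cong\Gamma^d_\sR$ as rings. The element $X_{k+1}$ corresponds to $z_{k+1}$ in the factor $\sR^{k,1}$, the element $J_r$ to $z_{n+r}$ in the last factor, and $f_k$ to $\Phi_k$.

The ring $\sR$ is separated. The summand of $Q\otimes B^d_n$ at a pair of type $(\mu,\bj)$ is the standard bimodule of the coset $xW^{n,d}$ determined by
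\[
\{x(n+1),\dots,x(n+l)\}=\{j+l\mu_j:1\le j\le l\},\qquad x(n+r)=j_r+l\mu_{j_r}\quad(1\le r\le d).
\]
Distinct types give distinct cosets. The right action is by scalars on each type, so a left $\sR$-linear map that preserves types is automatically a bimodule map. Thus the morphisms are exactly the left $\sR$-linear maps that preserve types. Now apply Theorem \ref{key}b) and Corollary \ref{nil}.
\end{proof}

\begin{remark}
For $l=2$ and $q=1$, the element $\UU_0=X_1-z_2$ satisfies $\UU_0^2=(z_1-z_2)\UU_0$ and $U_1\UU_0U_1=(z_2-z_3)U_1$. The two coefficients are the simple roots, so we recover the two-parameter blob algebra of \cite{HR}. For any $l$, the degree zero part of $\End(B_n^0)$ is the Hecke algebra of $\Si_n$, modulo $\sA_{l+1}$ when $n>l$. This holds in every characteristic and at roots of unity.
\end{remark}

\section{The generalized blob algebra}

\subsection{KLR-type presentation}
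Let $q\in\F^\times$, take $\hbar=1$, and write $[i]=\sigma^i(0)$, so that $[i]=1+q+\dots+q^{i-1}$ for $i\ge0$. Assume that $[e]=0$ for some $e>0$, and take $e$ minimal. Then $\sigma^e$ is the identity, and the $[i]$ are distinct for distinct $i\in\Z/e\Z$. Fix integers $\kappa_1<\dots<\kappa_l<\kappa_1+e$ that are \emph{adjacency-free}, meaning that $\kappa_i-\kappa_j\not\equiv0,\pm1\pmod e$ for $i\ne j$. In particular $e\ge2l$. Make $\F$ an $R$-algebra by $z_j\mapsto[\kappa_j]$.

Let $\mathcal H_N$ be the quotient of $\HH_\F$, on $N$ strands, by $f(X_1)$. By \cite{BK2}, in the normalization of \cite{HM}, it is isomorphic to the cyclotomic KLR algebra of multicharge $\kappa$. The KLR idempotents $e(\bi)$, for $\bi\in(\Z/e\Z)^N$, sum to $1$. The idempotent $e(\bi)$ projects onto the joint generalized eigenspace on which each $X_k$ has eigenvalue $[i_k]$. The \emph{generalized blob algebra} is
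\[
\mathbb B_N=\mathcal H_N\big/\big(e(\bi):i_2=i_1-1\big).
\]
This is the definition of \cite{LiPl,LR} after negating all residues.

The \emph{residue sequence} of a word $\bc$ is given by $i_k=\kappa_{c_k}+\#\{a<k:c_a=c_k\}$. Thus $X_k(\bc)=[i_k]$ in $\F$. For a related presentation of generalized blob algebras, see \cite{LV}.

\begin{lemma}\label{blob}
We have $\mathbb B_N=(\UB_N)_\F$ as quotients of $\mathcal H_N$.
\end{lemma}

\begin{proof}
The joint eigenvalues of the $X_k$ on $\Gamma_\F$ come from residue sequences of words. By adjacency-freeness, none of these has $i_2=i_1-1$. So, by Theorem \ref{key}a), the $e(\bi)$ with $i_2=i_1-1$ vanish in $\UB_\F$.

Conversely, we prove \eqref{defrel} in $\mathbb B_N$ by induction on $r$. The case $r=1$ is clear. Suppose that $x\in\mathbb B_N$ satisfies $T_ix=-x$ and $gx=0$ for some polynomial $g$. Expanding $U_igx=0$ by \eqref{bern}, and using $\tau_ig=g-(X_i-X_{i+1})\partial_ig$, we get
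\begin{equation}\label{descend}
(X_i-\sigma X_{i+1})\,\partial_i(g)\,x=0.
\end{equation}

Apply this to $x=\sA_r$, $i=r-1$ and $g=f[X_1,\dots,X_{r-1}]$, for which $\partial_ig=f[X_1,\dots,X_r]$. It shows that $X_{r-1}-\sigma X_r$ kills $x'=f[X_1,\dots,X_r]\sA_r$. Since the divided difference is symmetric, $T_ix'=-x'$ for all $i<r$. Now apply \eqref{descend} to $x'$ and $g=X_{i+1}-\sigma X_{i+2}$, for $i=r-2,\dots,1$ in turn. We obtain $(X_1-\sigma X_2)x'=0$. But $X_1-\sigma X_2$ is invertible in $\mathbb B_N$, because its eigenvalues $[i_1]-[i_2+1]$ are nonzero. So $x'=0$.
\end{proof}

\subsection{Idempotent truncations: the singular and regular cases}
Put $a_j=\kappa_l-\kappa_j$. Let $\bc^0$ be the word that lists, for $t=1,2,\dots$ in turn, the letters $j$ with $a_j\ge t$ in increasing order. Let $\bi^0$ be its residue sequence. For $\rho\ge1$ put $\boldsymbol r(\rho)=(\kappa_l,\kappa_l+1,\dots,\kappa_l+\rho-1)$. Given $0\le d<l$ and integers $e>\rho_1>\dots>\rho_d>0$, consider the concatenation
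\begin{equation}\label{sequence}
\bi=\bi^0\;\boldsymbol r(e)^n\;\boldsymbol r(\rho_1)\cdots\boldsymbol r(\rho_d),
\end{equation}
and let $N$ be its length.

For $d\le1$, this is the residue sequence of the initial tableau of the one-column multipartition with column lengths $(a_1+ne+\rho_1,a_2,\dots,a_l)$, where $\rho_1=0$ if $d=0$. For $l=2$ these are the singular and regular truncations of \cite{LPR}. In general the weight is a vertex of the alcove geometry for $d=0$, and it is regular for $d=l-1$.

\begin{lemma}\label{words}
The words with residue sequence \eqref{sequence} are exactly the words
\[
\bc^0\,c_1^{\,e}\cdots c_n^{\,e}\;j_1^{\,\rho_1}\cdots j_d^{\,\rho_d},
\]
where $c_1,\dots,c_n$ are arbitrary letters and $j_1,\dots,j_d$ are distinct letters.
\end{lemma}

\begin{proof}
Place a particle $j$ at $\kappa_j\in\Z/e\Z$, and advance it by one each time the letter $j$ is read. The residue of a letter is the position of its particle just before the move.

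While $\bc^0$ is read, all particles stay in $[\kappa_1,\kappa_l]$. When $j$ is about to move in round $t$, it is at $\kappa_j+t-1<\kappa_l$. A particle $j'<j$ is then at $\kappa_{j'}+t<\kappa_j+t-1$, by adjacency-freeness. A particle $j'>j$ is at $\min(\kappa_{j'}+t-1,\kappa_l)>\kappa_j+t-1$. So $\bc^0$ is the only word with residue sequence $\bi^0$, and after it all particles are at $\kappa_l$.

Each $\boldsymbol r(e)$ now forces one arbitrary particle to travel once round the circle. Each $\boldsymbol r(\rho_r)$ forces one of the particles still at $\kappa_l$ to advance by $\rho_r$. It meets no other particle, since the $\rho_r$ decrease strictly.
\end{proof}

\begin{theorem}\label{trunc}
For $\bi$ as in \eqref{sequence}, there is an isomorphism $e(\bi)\mathbb B_Ne(\bi)\cong\NB^d_{n,l}$.
\end{theorem}

\begin{proof}
Let $\OO$ be the local ring of $\F[z_1,\dots,z_l]$ at the point $z_j=[\kappa_j]$. With our values of $q$ and $\hbar$, it is a separated $R$-algebra. Write $\OO'$ for the same ring with the second $R$-algebra structure
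\[
q\mapsto1,\qquad\hbar\mapsto0,\qquad z_j\mapsto z_j':=\sigma^{a_j}(z_j).
\]
This is also separated.

Values of $X_k$ with different residues differ by a unit of $\OO$. By the Chinese remainder theorem, the indicator function $\hat e$ of the words with residue sequence $\bi$ is a polynomial in the $X_k$ over $\OO$. It is an idempotent of $(\UB_N)_\OO$ that lifts $e(\bi)$. By Theorem \ref{key}b), the algebra $\hat e(\UB_N)_\OO\hat e$ consists of all content-preserving endomorphisms of $\hat e(\Gamma_N)_\OO$.

By Lemma \ref{words}, $\hat e(\Gamma_N)_\OO$ is a ring of $\OO$-valued functions on pairs $(\bc,\bj)$, where $\bc=(c_1,\dots,c_n)$. It is generated by the $X_k$. Along $\bc^0$ these are constant functions. Since $\sigma^e$ is the identity, along the run $c_k^{\,e}$ they are $z'_{c_k},\sigma z'_{c_k},\dots$, and along the run $j_r^{\,\rho_r}$ they are $z'_{j_r},\sigma z'_{j_r},\dots$. So the ring is generated by the functions $z'_{c_k}$ and $z'_{j_r}$. In other words,
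\[
\hat e(\Gamma_N)_\OO=(\Gamma_n^d)_{\OO'} .
\]

If $(\bc,\bj)$ has type $(\mu,\bj)$, then the long word has content $(a_1,\dots,a_l)+e\mu+\sum_r\rho_r\epsilon_{j_r}$. This content determines the type, because the $\rho_r$ are distinct and nonzero modulo $e$. So preserving content is the same as preserving type. A second application of Theorem \ref{key}b) gives
\[
\hat e(\UB_N)_\OO\hat e\cong(\UB^d_n)_{\OO'}.
\]
Reduce modulo the maximal ideal. The left side becomes $e(\bi)\mathbb B_Ne(\bi)$, by Lemma \ref{blob}. Every $z_j'$ becomes $[\kappa_l]$, so the right side becomes $\NB^d_{n,l}$, by Corollary \ref{nil}.
\end{proof}

Theorems \ref{main1} and \ref{main2} follow from Corollary \ref{nil} and Theorems \ref{soergel} and \ref{trunc}.

\section{Arbitrary reduced expressions}

We return to Section 3, with $\Bbbk=\F$, $q=1$ and the usual grading of Soergel calculus. A \emph{subexpression} of an expression $\uw$ of length $n$ is a sequence $\varepsilon\in\{0,1\}^n$, which selects a subword. A zero of $\varepsilon$ is a \emph{descent zero} if the omitted letter is a right descent of the product of the letters selected before it. The \emph{defect} of $\varepsilon$ is the number of zeros minus twice the number of descent zeros. We use two facts from \cite{EW,Ab1}.

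\begin{description}
\item[(i)] The algebra $\End(B_{\uw})$ is free over $\sR$ on the double leaves. These are indexed by the pairs of subexpressions with the same product, and the degree of a double leaf is the sum of the two defects.
\item[(ii)] The space $Q\otimes B_{\uw}$ is a direct sum of lines indexed by the subexpressions, compatibly with tensor products. Let $V_x$ be the sum of the lines whose subexpression has product $x$. Then $Q\otimes\End(B_{\uw})=\prod_x\End_Q(V_x)$.
\end{description}

\subsection{Generators of unbounded width}
\begin{proof}[Proof of Theorem \ref{main3}a)]
The expression $\uw=s_0s_1\cdots s_{n-1}$ has no repeated adjacent letters and admits no braid or commutation move, so it is reduced. Put $y=s_2s_3\cdots s_{n-3}$ and $x=s_0y$.

First we show that $x=ys_{n-1}$. The reflection $s_k$ commutes with $s_{k+2},\dots,s_{k+l-2}$, and $s_{k+l}=s_k$. One braid relation therefore gives
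\[
s_k\,(s_{k+2}\cdots s_{k+l})=(s_{k+2}\cdots s_{k+l})\,s_{k+l-1}.
\]
Applying this $m-1$ times moves $s_0$ to the right through $y$ and turns it into $s_k$, with $k=(m-1)(l-1)$. The remaining letters $s_{k+2},\dots,s_{k+l-2}$ of $y$ commute with $s_k$. Finally $s_k=s_{k+l}=s_{n-1}$.

Next we show that $x$ is not the product of a subword of $s_1s_2\cdots s_{n-2}$. We have $x(n-2)=s_0(2)=2$. Consider any subword whose product sends $n-2$ to $2$. Let $b_i$ be the image of $n-2$ under the product of the selected letters among $s_i,\dots,s_{n-2}$, and put $g_i=b_i-i$. Then $g_{n-1}=-1$ and $g_1=1$.

We have $g_i\ge g_{i+1}$, with equality exactly when $s_i$ is selected and $g_{i+1}\equiv0\pmod l$. Since $n\ge4$, this forces $g_{n-2}=\dots=g_2=0$. So $s_2,\dots,s_{n-3}$ are selected. The letter $s_{n-2}$ is omitted, since selecting it would give $g_{n-2}=1$. The letter $s_1$ is omitted, since selecting it would give $g_1=0$. The product is therefore $y$, and $y\ne x$.

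Since $s_0xs_{n-1}=x$, it follows that no subexpression of $\uw$ with product $x$ has $\varepsilon_1=\varepsilon_n$. Both $(\varepsilon_1,\varepsilon_n)=(1,0)$ and $(0,1)$ occur. They give a decomposition $V_x=V'\oplus V''$ with both summands nonzero. Endomorphisms of the first $n-1$ factors preserve $\varepsilon_n$, and endomorphisms of the last $n-1$ factors preserve $\varepsilon_1$. So all of them preserve $V'$. By (ii), they generate a proper graded $\sR$-subalgebra of $\End(B_{\uw})$. By the graded Nakayama lemma, its image in $\bEnd(B_{\uw})$ is still proper.
\end{proof}

\subsection{Exponentially many generators}
We use a theorem of Billey and Warrington \cite[Theorem 1]{BW}. A permutation is \emph{321-hexagon-avoiding} if none of its reduced expressions contains a factor $s_js_{j\pm1}s_j$, or a factor obtained from $s_3s_2s_1s_5s_4s_3s_2s_6s_5s_4s_3s_7s_6s_5$ by shifting the indices. Their theorem, combined with the degree bound for Kazhdan--Lusztig polynomials, says that every proper subexpression of a reduced expression of such a permutation has positive defect.

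\begin{proof}[Proof of Theorem \ref{main3}b)]
Consider the expression of length $12m$ formed by the four \emph{rows}
\[
\uw=(s_2s_4\cdots s_{6m})\,(s_1s_3\cdots s_{6m+1})\,(s_2s_4\cdots s_{6m})\,(s_3s_5\cdots s_{6m-1}).
\]
It lies in $\Si_{6m+2}\subset W$. Any two occurrences of a letter $s_j$ are separated by both $s_{j-1}$ and $s_{j+1}$. So $\uw$ is reduced, and all reduced expressions of its product $w$ are related by commutations. They give isomorphic bimodules, so it suffices to treat $\uw$. No letter occurs three times, so $w$ is 321-hexagon-avoiding.

By (i), the algebra $A=\bEnd(B_{\uw})$ is non-negatively graded with $A_0=\F$. Also $A_1=0$, because the full subexpression is the only one with product $w$. So $A_2$ embeds in $A_{>0}/A_{>0}^2$, and every generating set of $A$ has at least $\dim A_2$ elements. It now suffices to find $2^m$ subexpressions of defect $1$, since pairing each with itself gives a basis element of $A_2$.

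In row 2, omit the $m+1$ letters $s_1,s_7,\dots,s_{6m+1}$. The indices strictly between consecutive omitted ones form $m$ segments. Letters from different segments commute. In each segment make one of the following two choices, which we state for the segment $\{2,\dots,6\}$.
\begin{description}
\item[I.] Omit $s_3,s_5$ in row 2 and $s_2,s_4,s_6$ in row 3. The part of the product in this segment after row 2 is $s_2s_4s_6$. So the three zeros in row 3 are descent zeros.
\item[II.] Omit $s_4$ in row 3 and $s_3,s_5$ in row 4. The part of the product in this segment after row 3 is $s_4(s_2s_3s_2)(s_6s_5s_6)$, which has right descents $s_3$ and $s_5$. The letters of row 4 commute with each other. So the two zeros in row 4 are descent zeros.
\end{description}
All other letters are selected. Choice I contributes at most $5-6=-1$ to the defect, and choice II at most $3-4=-1$. The total defect is therefore at most $(m+1)-m=1$. It is positive, so it equals $1$. The $2^m$ sequences of choices give distinct subexpressions.
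\end{proof}

\end{document}
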